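\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,textwidth=15cm,textheight=24cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\m}{^{-1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title{Computing the rank of higher-dimensional generalized Baumslag-Solitar groups and other graphs of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
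\maketitle

\begin{abstract}
Levitt gave a formula for the rank (least number of generators) of the fundamental group of a finite graph of infinite cyclic groups. We extend it to all finite graphs of finitely generated abelian groups. We then give algorithms computing the rank when the edge groups have finite index in the vertex groups, when the edge groups are virtually cyclic, and when no vertex group contains $\Z^3$. This covers generalized Baumslag-Solitar groups of every dimension, and tubular groups. The range of dimensions is optimal: for vertex groups $\Z^n$ and edge groups $\Z^m$, the rank is computable if and only if $m\le1$ or $m=n$.
\end{abstract}

\section{Introduction and statement of results}

Let $G$ be the fundamental group of a finite graph $\Gamma$ of finitely generated abelian groups. We want to compute its rank $\rk(G)$, the least number of generators. To avoid a clash of terminology, we call $\dim_\Q (A\otimes\Q)$ the \emph{dimension} of an abelian group $A$.

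If all vertex and edge groups are $\Z^n$, then $G$ is a generalized Baumslag-Solitar group of dimension $n$, or $GBS_n$ group. Examples are the groups $\Z^n\rtimes F_r$, the ascending HNN extensions of $\Z^n$, and the groups of Leary and Minasyan \cite{LMi}. If the vertex groups are $\Z^2$ and the edge groups are $\Z$, then $G$ is called tubular. General graphs of free abelian groups are studied in \cite{Be}.

No algorithm computes the rank of hyperbolic groups \cite{BMS}, although there is one for hyperbolic 3-manifold groups \cite{KW}. For $GBS_1$ groups, Levitt \cite{Le} proved that $\rk(G)$ is the first Betti number $\beta(\Gamma)$ plus the least number of vertices needed to meet certain subgraphs, which he called plateaux. In higher dimension, the closest results in the literature concern mapping tori $\Z^n\rtimes\Z$. Levitt and Metaftsis \cite{LM} decide whether the rank is $2$, and ask whether this can be done for ascending HNN extensions. Lin and Wu \cite{LWu} decide whether the rank is $n+1$. Together these results determine the rank of $\Z^n\rtimes \Z$ for $n\le3$.

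In dimension 1, a smallest generating set can be extracted from the standard one \cite{Le}. This fails in dimension 2. For $q\neq0$, consider
$$G_q=\langle a,b,t\mid [a,b]=1,\ tat\m=a^2,\ tbt\m=b^q\rangle.$$
None of $a,b,t$ can be omitted, yet $G_3=\langle ab,t\rangle$. One must therefore choose elements of vertex groups, and not just vertices.

Accordingly, we define a \emph{plateau} as a choice, at each vertex, of a space of homomorphisms from the vertex group to a fixed prime field. The spaces must not all be zero, and those at the two ends of an edge must restrict to the same space on the edge group. An element of a vertex group \emph{meets} the plateau if one of these homomorphisms does not kill it (see Definition \ref{plat}).

\begin{thm}[Theorem \ref{formula}]\label{main1}
For every finite connected graph $\Gamma$ of finitely generated abelian groups, the fundamental group has rank $\beta(\Gamma)+\mu(\Gamma)$, where $\mu(\Gamma)$ is the least number of elements of vertex groups needed to meet all plateaux.
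\end{thm}

For infinite cyclic groups this is Theorem 1.1 of \cite{Le}. In the example above, suppose that an odd prime $p$ divides $q-2$. Then every line in $\Hom(\Z^2,\F_p)$ is a plateau, no single element meets them all, and $G_q$ has rank 3. For all other $q$ the element $ab$ meets every plateau, and $G_q$ has rank 2.

In dimension 1 the formula is an algorithm, because a finite graph has finitely many subgraphs. In general it leads to a Diophantine problem: one needs integer vectors satisfying a condition modulo every prime. Our main result solves this problem in three situations, each of which contains the $GBS_1$ groups.

\begin{thm}[Theorems \ref{finind}, \ref{cyc} and \ref{two}]\label{main2}
There is an algorithm which computes the rank of the fundamental group of a finite connected graph of finitely generated abelian groups, provided that one of the following holds:
\begin{enumerate}
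\item every edge group has finite index in the adjacent vertex groups;
\item every edge group has dimension at most $1$;
\item every vertex group has dimension at most $2$.
\end{enumerate}
In particular, the rank of $GBS_n$ groups is computable, uniformly in $n$, and so is the rank of tubular groups.
\end{thm}

The next statement extends Corollary 1.2 of \cite{Le}, which is the case $A=\Z$.

\begin{cor}[Corollary \ref{ext}]
The rank is computable for extensions $1\to F_r\to G\to A\to1$ in which $A$ is finitely generated abelian and has finite image in $\Out(F_r)$.
\end{cor}

The dimensions in Theorem \ref{main2} cannot be improved. We show in Theorem \ref{sharp} that there is no algorithm for vertex groups $\Z^n$ and edge groups $\Z^m$, for any fixed pair with $2\le m<n$. This gives the exact range in which Levitt's computability result holds.

\begin{thm}\label{main3}
Fix integers $0\le m\le n$.
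\begin{enumerate}
\item The rank is computable for finite graphs of groups with vertex groups $\Z^n$ and edge groups $\Z^m$ if and only if $m\le1$ or $m=n$.
\item The rank is computable for finite graphs of finitely generated abelian groups of dimension at most $n$ if and only if $n\le2$.
\end{enumerate}
\end{thm}

The proof in \cite{Le} combines Dunwoody's folding sequences \cite{Du} with an induction based on Grushko's theorem. It uses the fact that a subgroup of $\Z$ is trivial or has finite index. We also fold, in the style of Stallings and of Kapovich, Weidmann and Myasnikov \cite{KWM}. The induction is replaced by the observation that, with abelian vertex groups, the adjustment which precedes a fold never costs a generator.

The first case of Theorem \ref{main2} rests on the arithmetic of orders. We use the algorithms of Grunewald and Segal \cite{GS}, as Levitt and Metaftsis use those of Grunewald. The second case rests on approximation in affine spaces, and the third combines both methods. We make no claim about running times.

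\section{Preliminaries}\label{prel}

Throughout, $\Gamma$ is a finite connected graph of groups. An oriented edge $e$ has an origin $o(e)$ and an opposite $\bar e\ne e$. The vertex groups $A_v$ and edge groups $A_e=A_{\bar e}$ are finitely generated abelian, with injections $\lambda_e:A_e\to A_{o(e)}$. Algorithms receive these data as integer matrices.

The \emph{path group} is generated by the groups $A_v$ and letters $t_e$, with relations $t_{\bar e}=t_e\m$ and $t_e\lambda_{\bar e}(c)t_e\m=\lambda_e(c)$ for $c\in A_e$. We write $\pi[v,w]$ for the set of products $a_0t_{e_1}a_1\cdots t_{e_s}a_s$, where $e_1,\dots,e_s$ is an edge path from $v$ to $w$ and the $a_i$ lie in the successive vertex groups. The fundamental group is $G=\pi[v,v]$. By the normal form theorem \cite[I.5.2]{Se}, if $v=w$, $s\ge1$, and the product lies in $A_v$, then for some $i$ one has $e_{i+1}=\bar e_i$ and $a_i\in\lambda_{\bar e_i}(A_{e_i})$.

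One also obtains $G$ from the path group by killing the letters $t_e$ of a maximal subtree. There remain $\beta(\Gamma)$ stable letters.

\begin{dfn}[closed family, marking, filling]
A family of subgroups $H_v\subset A_v$ is \emph{closed} if $\lambda_e\m(H_{o(e)})=\lambda_{\bar e}\m(H_{o(\bar e)})$ for every edge $e$.

A \emph{marking} $X$ consists of a finite list $X_v$ of elements of $A_v$ for each vertex $v$. Its size is $|X|=\sum|X_v|$. Its \emph{closure} is the smallest closed family containing it. The marking \emph{fills} if its closure is $(A_v)$.
\end{dfn}

The closure exists because intersections of closed families are closed.

We set $\F_0=\Q$. For $p$ prime or $0$, the same definitions apply to subspaces of the spaces $A_v\otimes\F_p$, although the edge maps need no longer be injective. So we may say that a marking, or a family of subspaces, \emph{fills over $\F_p$}.

We use the following classical results.

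\begin{itemize}
\item[(GS)] One can decide whether two tuples of integer $n\times n$ matrices are simultaneously conjugate under $GL_n(\Z)$, and find a conjugator if so. One can compute a finite generating set for the centralizer of a tuple in $GL_n(\Z)$. These are special cases of Algorithms A and B of \cite{GS}.
\item[(JZ)] If $\cO$ is a $\Z$-order in a semisimple $\Q$-algebra, there are finitely many isomorphism classes of $\cO$-lattices of any given dimension (Jordan--Zassenhaus, see \cite[Theorem 26.4]{Re}).
\item[(AK)] Given a prime $p$, one can decide first-order statements about the field $\Q_p$ with its subring $\Z_p$ \cite{AK,Co}.
\end{itemize}

Recall also that $\Z[1/N]$ is dense in $\prod_{p\mid N}\Q_p$, by the Chinese remainder theorem.

\section{A formula for the rank}

\begin{dfn}[plateau]\label{plat}
Let $p$ be a prime or $0$. A \emph{$p$-plateau} is a family of subspaces $P_v\subset\Hom(A_v,\F_p)$, not all zero, such that for every edge $e$
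$$\{\xi\circ\lambda_e\mid \xi\in P_{o(e)}\}=\{\xi\circ\lambda_{\bar e}\mid \xi\in P_{o(\bar e)}\}.$$
A marking $X$ \emph{meets} it if $\xi(x)\ne0$ for some $v$, some $x\in X_v$ and some $\xi\in P_v$. We let $\mu(\Gamma)$ be the least size of a marking which meets all $p$-plateaux for all $p$.
\end{dfn}

Suppose that all groups are $\Z$, so that $\lambda_e$ is an integer. Then $P_{o(e)}$ has non-zero restriction to $A_e$ exactly when $P_{o(e)}\neq0$ and $p\nmid\lambda_e$. For $p$ prime, our $p$-plateaux thus correspond to non-empty unions of $p$-plateaux in the sense of \cite{Le}, and the only $0$-plateau corresponds to the whole graph. So $\mu(\Gamma)$ agrees with the number defined there.

\begin{thm}\label{formula}
The rank of $G$ is $\beta(\Gamma)+\mu(\Gamma)$. Any marking which meets all plateaux generates $G$ together with the stable letters.
\end{thm}

We first relate plateaux to filling. The finite case in the proof below is modelled on \cite[Proposition 3.9]{Le}.

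\begin{lem}\label{local}
For a marking $X$, the following are equivalent:
\begin{enumerate}
\item $X$ fills;
\item $X$ meets every plateau;
\item $X$ fills over $\Q$, and over $\F_p$ for every prime $p$.
\end{enumerate}
\end{lem}

\begin{proof}
The $p$-plateaux are the annihilators of the proper closed families of subspaces over $\F_p$, so 2 and 3 are equivalent. If $X$ misses a plateau $P$, the groups $\bigcap_{\xi\in P_v}\ker\xi$ form a proper closed family containing $X$. So 1 implies 2.

Now let $H$ be a proper closed family containing $X$. Put $Q_v=A_v/H_v$ and $Q_e=A_e/\lambda_e\m(H_{o(e)})$. Then $Q_e=Q_{\bar e}$ embeds in $Q_{o(e)}$. Hence restriction $\Hom(Q_{o(e)},D)\to\Hom(Q_e,D)$ is onto for every divisible group $D$.

If some $Q_v$ is infinite, the spaces $\Hom(Q_v,\Q)$ form a $0$-plateau missed by $X$. Otherwise, let $N>1$ be the least integer killing all the $Q_v$, and let $p$ be a prime dividing $N$. The groups $\frac Np\Hom(Q_v,\Q/\Z)$ are not all zero, and their elements take values in $\frac1p\Z/\Z\cong\F_p$. They form a $p$-plateau missed by $X$.
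\end{proof}

If $G'$ is the subgroup of $G$ generated by a marking $X$ and the stable letters, the family $(G'\cap A_v)$ is closed. So $G'=G$ if $X$ fills. To prove Theorem \ref{formula}, it remains to show the following.

\begin{prop}
If $G$ is generated by $r$ elements, some marking of size at most $r-\beta(\Gamma)$ fills.
\end{prop}

\begin{proof}
We write vertex groups multiplicatively. Consider a finite connected graph $\Theta$ with a surjective graph morphism $f:\Theta\to\Gamma$. Pulling back the groups and the maps $\lambda_e$ makes $\Theta$ a graph of abelian groups. Suppose that we are given a marking $X$ of $\Theta$, and an element $a_\epsilon\in A_{f(o(\epsilon))}$ for each oriented edge $\epsilon$ of $\Theta$. Put
$$\ell(\epsilon)=a_\epsilon\, t_{f(\epsilon)}\,a_{\bar\epsilon}\m .$$
For a family of subgroups $H$ on $\Theta$, an \emph{$H$-path} from $y$ to $y'$ is an expression $h_0\ell(\epsilon_1)h_1\cdots \ell(\epsilon_s)h_s$. Here $\epsilon_1,\dots,\epsilon_s$ is an edge path from $y$ to $y'$, and the $h_i$ lie in the groups of $H$ at the successive vertices. Let $C[y,y']\subset\pi[f(y),f(y')]$ be the set of values of these paths for the family $(\langle X_z\rangle)$.

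We call these data a \emph{carrier} if $C[y,y']=\pi[f(y),f(y')]$ for all $y,y'$. Since $\Theta$ is connected, it is enough to check this for one pair. The \emph{weight} of the carrier is $\beta(\Theta)+|X|$.

There is a carrier of weight $r$. Write each generator as an element of $\pi[v,v]$. If it lies in $A_v$, put it in the marking at a base vertex. Otherwise, spell it along a subdivided circle attached to the base vertex. Finally, attach arcs by one endpoint so that $f$ becomes surjective.

Among carriers of weight at most $r$, fix one with the fewest edges. Let $H$ be the closure of $X$ in $\Theta$. Note that $H$ \emph{does not depend on the elements $a_\epsilon$}. Since vertex groups are abelian, for $e=f(\epsilon)$ and $c\in A_e$ we have
\begin{equation}\label{conj}
\ell(\epsilon)\lambda_{\bar e}(c)\ell(\epsilon)\m=\lambda_e(c).
\end{equation}
So, whatever the $a_\epsilon$ are, the family $(C[y,y]\cap A_{f(y)})$ is closed and therefore contains $H$. Thus $C[y,y']$ is also the set of values of $H$-paths. It follows that each of the following changes turns a carrier into a carrier:
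\begin{itemize}
\item[(a)] multiplying one $a_\epsilon$ by an element of $H_{o(\epsilon)}$;
\item[(b)] multiplying $a_\epsilon$ by $\lambda_e(c)$ and $a_{\bar\epsilon}$ by $\lambda_{\bar e}(c)$, where $e=f(\epsilon)$;
\item[(c)] multiplying all $a_\epsilon$ with origin a given vertex $z$ by the same $b\in A_{f(z)}$.
\end{itemize}
Indeed, (a) preserves the set of values of $H$-paths, (b) preserves $\ell$, and (c) conjugates $C[z,z]$ by $b$.

\smallskip
$\bullet$ We claim that there are no distinct edges $\epsilon_1,\epsilon_2$ with the same origin $y$ and the same image $e$ such that $a_{\epsilon_1}\m a_{\epsilon_2}\in H_y\,\lambda_e(A_e)$.

Suppose that there are. Using (a) and (b), we arrange $a_{\epsilon_1}=a_{\epsilon_2}$. Let $z_i=o(\bar\epsilon_i)$.

If $z_1=z_2$, then $\ell(\epsilon_2)=\ell(\epsilon_1)b$ with $b\in A_{f(z_1)}$. Delete $\epsilon_2$ and add $b$ to $X_{z_1}$. The Betti number drops by one, and the size of the marking increases by one.

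If $z_1\ne z_2$, we may assume $z_2\ne y$. Using (c) at $z_2$, we also arrange $a_{\bar\epsilon_1}=a_{\bar\epsilon_2}$. Identify $\epsilon_1$ with $\epsilon_2$, and merge the lists $X_{z_1}$ and $X_{z_2}$. The Betti number and the size of the marking are unchanged.

In both cases no value of a path is lost. We get a carrier of the same weight with fewer edges, which proves the claim.

\smallskip
$\bullet$ Let $y,y'$ be vertices with the same image $v$, and let $a\in A_v$. Take a shortest $H$-path from $y$ to $y'$ with value $a$. Suppose that it has positive length. The normal form theorem gives an index $i$ such that $\bar\epsilon_i$ and $\epsilon_{i+1}$ have the same image $e$, and $a_{\bar\epsilon_i}\m h_ia_{\epsilon_{i+1}}\in\lambda_e(A_e)$. By the claim $\epsilon_{i+1}=\bar\epsilon_i$, so $h_i=\lambda_e(c)$ for some $c$. By \eqref{conj} we have $\ell(\epsilon_i)h_i\ell(\epsilon_{i+1})=\lambda_{\bar e}(c)$, and this lies in $H_{o(\epsilon_i)}$ because $H$ is closed. The path can thus be shortened, a contradiction.

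Hence $y=y'$ and $a\in H_y$. So $f$ is injective on vertices and $X$ fills $\Theta$. The claim now shows that $f$ is injective on edges. Therefore $\Theta=\Gamma$ and $\beta(\Gamma)+|X|\le r$.
\end{proof}

Since $\mu(\Gamma)\le\sum\rk(A_v)$, computing $\rk(G)$ is reduced to the following problem.

\medskip
\noindent\textbf{Filling problem.} \emph{Given $\Gamma$ and integers $k_v\ge0$, decide whether some marking with $|X_v|=k_v$ for all $v$ fills.}

\section{Edge groups of finite index}

\begin{thm}\label{finind}
The rank of $G$ is computable when every $\lambda_e(A_e)$ has finite index in $A_{o(e)}$.
\end{thm}

\subsection{From graphs to modules}

Let $N\ge2$ and $R=\Z[1/N]$. Let $M$ be a free $R$-module of finite rank. Let $\Lambda$ be the unital $R$-algebra generated by given endomorphisms $g_1,\dots,g_b$ of $M$. A tuple $x\in M^k$ \emph{generates} if it generates $M$ as a $\Lambda$-module. Equivalently, it generates $M/pM$ for every prime $p\nmid N$. A \emph{congruence class} is a coset in $M^k$ of a finitely generated subgroup $\cL$ with $R\cL=M^k$.

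\begin{prop}\label{mod}
Given $N$, the $g_i$ and a congruence class, one can decide whether the class contains a generating tuple.
\end{prop}

\begin{proof}[Proof of Theorem \ref{finind} from the proposition]
Let $N\geq 2$ be a multiple of all the indices and of the orders of all torsion subgroups. Then each $\lambda_e\otimes R$ is an isomorphism of free $R$-modules. A maximal subtree identifies all $A_v\otimes R$ with one module $M$. The other edges give automorphisms $g_1,\dots,g_b$ of $M$, which we call the \emph{monodromy}. Over $\Q$, or over $\F_p$ with $p\nmid N$, a closed family is the same thing as a subspace invariant under the $g_i$.

Fix $(k_v)$ and let $k=\sum k_v$. The markings under consideration form the group $\cX=\prod A_v^{k_v}$. By Lemma \ref{local}, a marking fills if and only if it fills over $\F_p$ for each $p\mid N$ and its image in $M^k$ generates. The first condition selects a computable finite set of cosets of $N\cX$. Each of them maps onto a congruence class, and Proposition \ref{mod} applies.
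\end{proof}

\subsection{Two special cases}

Put $V=M\otimes\Q$ and $\cA=\Lambda\otimes\Q$. We may assume $k\ge1$ and $V\neq0$. We first suppose that $\cA$ is semisimple. The next lemma is an instance of the well-known strong approximation property for the complement of a subvariety of codimension 2 in affine space.

\begin{lem}\label{slack}
Suppose that $\cA$ is semisimple, and that $\dim \cA_jV<k\dim\cA_j$ for each simple factor $\cA_j$. If $M$ has a generating $k$-tuple $x_0$, then every congruence class contains one.
\end{lem}

\begin{proof}
Choose finitely many elements spanning $\Lambda$ over $R$, and apply them to the entries of $x\in M^k$. The resulting vectors are the columns of a matrix. Its minors $f_i(x)$ of order $\dim V$ are polynomials over $R$, and $x$ generates if and only if the $f_i(x)$ generate the unit ideal.

The common complex zero set $Z$ of the $f_i$ has codimension at least 2. To see this, note that $V$ is a quotient of $\cA^k$ by a faithful submodule, and this remains true over $\C$. So the component of $V\otimes\C$ belonging to a factor $M_d(\C)$ of $\cA\otimes\C$ is $(\C^d)^s$ with $s<kd$. A $k$-tuple in this component is a $kd\times s$ matrix, and it generates the component if and only if its rank is $s$. Matrices of smaller rank have codimension $kd-s+1\ge2$.

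The union of the lines joining $x_0$ to points of $Z$ is therefore not Zariski dense. A congruence class $c+\cL$ is Zariski dense, so it contains a point $x_1$ such that $x(t)=x_0+t(x_1-x_0)$ never lies in $Z$. The polynomials $f_i(x(t))$ have no common root. Hence the ideal which they generate in $R[t]$ contains a positive integer $D$, and we may take $D$ prime to $N$.

Choose $a$ with $N^a(x_1-x_0)\in\cL$, and an integer $t$ with $t\equiv0\bmod D$ and $t\equiv1\bmod N^a$. Then $x(t)\in c+\cL$. The ideal of $R$ generated by the $f_i(x(t))$ contains $D$, hence all $f_i(x_0)$, hence 1.
\end{proof}

\begin{lem}\label{tight}
Proposition \ref{mod} holds if $\cA$ is semisimple and $V\cong\cA^k$.
\end{lem}

\begin{proof}
Let $L$ be the $\Z$-span of a basis of $M$. We may multiply the $g_i$ and the class by powers of $N$, and split the class into finitely many smaller ones. So we assume that the $g_i$ preserve $L$, and that the class is $c+qL^k$ with $c\in L^k$ and $q$ a power of $N$. The ring $\cO=\Z[g_1,\dots,g_b]$ is then an order in $\cA$.

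Call a homomorphism of $\cO$-lattices an \emph{isogeny} if it is injective and its cokernel is killed by a power of $N$. A tuple $x\in L^k$ is a homomorphism $\cO^k\to L$ between lattices of the same dimension. It generates if and only if it is an isogeny. It thus suffices to list the reductions modulo $q$ of all isogenies $\cO^k\to L$.

We build a list of pairwise non-isomorphic $\cO$-lattices, starting with $L_1=L$. For each $L_i$ in the list, consider the finitely many submodules $L'$ with $NL_i\subset L'\subsetneq L_i$. Test by (GS) whether $L'$ is isomorphic to a member of the list, and add it if it is not. In either case, record one injection $L_j\to L_i$ with image $L'$. The process stops by (JZ).

Every isogeny $\phi:K\to L_i$ is an isomorphism from $K$ to some $L_j$, followed by a sequence of recorded maps. Indeed, if $\phi$ is not onto, then $L'=\phi(K)+NL_i$ is a proper submodule of $L_i$. So $\phi$ is an isogeny with smaller cokernel followed by a recorded map, and we use induction.

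If $\cO^k$ is isomorphic to no $L_j$, there is no generating tuple. Otherwise, identify $\cO^k$ with $L_j$. Use (GS) to compute generators of $\Aut_\cO(L_j)$, and record them and their inverses too. The isogenies $L_j\to L_1$ are now exactly the composites of recorded maps with this source and target. There are only finitely many maps between the finite groups $L_i/qL_i$. So we get the required list by reducing the recorded maps modulo $q$, and composing them until nothing new appears.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Proposition \ref{mod}]
We may replace $N$ by any multiple $N'$. Indeed, split the class into cosets of $N'\cL$. For a prime $p$ dividing $N'$ but not $N$, generation of $M/pM$ only depends on the coset. Discard the cosets which fail at such a prime. For each of the others, what remains is an instance of the problem over $\Z[1/N']$.

Compute the radical $J$ of $\cA$ and the simple factors $\cA_j$ of $\cA/J$ (see \cite{FR}). Write $V/JV=\bigoplus V_j$ accordingly. If $\dim V_j>k\dim\cA_j$ for some $j$, no $k$-tuple generates. Otherwise, let $V'$ be the sum of the $V_j$ with $\dim V_j=k\dim\cA_j$, that is, with $V_j\cong\cA_j^k$. Let $V''$ be the sum of the others; it is generated by $k$ elements. Choose a basis of $V$ consisting of a basis of $JV$ and lifts of bases of $V'$ and $V''$. Let $M'$, $M''$ be the $R$-spans of the bases of $V'$, $V''$.

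After replacing $N$ by a computable multiple, which does not depend on the class, we may assume that:
\begin{itemize}
\item the chosen basis is an $R$-basis of $M$;
\item the basis vectors of $JV$ lie in $(J\cap\Lambda)M$, so that $M/(J\cap\Lambda)M=M'\oplus M''$;
\item some element of $\Lambda$ acts as $1$ on $M'$ and as $0$ on $M''$;
\item $M''$ has a generating $k$-tuple.
\end{itemize}
Each of these holds over $\Q$, and one only has to invert finitely many integers.

Since $J\cap\Lambda$ is nilpotent, a tuple generates $M$ if and only if it generates $M'\oplus M''$. By the third condition, this means that it generates both $M'$ and $M''$. Splitting the class again, we may assume that it is a coset of $q\Z^{k\dim V}$ in our basis, with $q$ a power of $N$. Its image in $(M')^k\times (M'')^k$ is then a product of two congruence classes. The second contains a generating tuple by Lemma \ref{slack}. Lemma \ref{tight} decides whether the first does.
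\end{proof}

\begin{rem}
In the situation of Theorem \ref{finind}, let $\mu_{\rm loc}$ be the least sum $\sum k_v$ such that, for each $p$ separately, some marking with $|X_v|=k_v$ meets all $p$-plateaux. Then
$$\mu_{\rm loc}\le\mu(\Gamma)\le\mu_{\rm loc}+1.$$
Indeed, increasing one $k_v$ by 1 makes $V'$ zero. Take $N$ as in the last proof, choose a coset of $N\cX$ which fills over $\F_p$ for all $p\mid N$, and apply Lemma \ref{slack}. This is analogous to a theorem of Linnell and Warhurst on polycyclic groups \cite{LWa,KN}.

The upper bound is attained. Let $I$ be the non-principal ideal $(2,\sqrt{10})$ of $\Z[\sqrt{10}]$, and let $G=I\rtimes\Z$, with $\Z$ acting through the unit $3+\sqrt{10}$. Then $\mu_{\rm loc}=1$ and $\mu=2$.
\end{rem}

\begin{cor}\label{ext}
Let $1\to F_r\to G\to A\to1$ be an extension, where $r\ge2$ and $A$ is a finitely generated abelian group with finite image in $\Out(F_r)$. Then $\rk(G)$ can be computed from a finite presentation of $G$.
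\end{cor}

\begin{proof}
A finite subgroup of $\Out(F_r)$ is realized by automorphisms of a finite graph \cite{Cu}. So $G$ acts on a locally finite tree, with $F_r$ acting freely and cocompactly. After subdividing, there are no inversions. The stabilizers embed in $A$, so $G$ is the fundamental group of a graph of groups as in Theorem \ref{finind}. We find such a graph of groups by enumerating candidates and Tietze transformations.
\end{proof}

\section{Low dimensions}

\subsection{From markings to subspaces}

Fix the integers $k_v$. Let $V_v=A_v\otimes\Q$, let $L_v$ be the image of $A_v$ in $V_v$, and let $\tau$ be the product of the orders of the torsion subgroups of the $A_v$.

If $Y$ is a subspace of $V_v$ or of $V_v\otimes\Q_p$, its \emph{reduction} $Y[p]\subset L_v/pL_v$ is the image of its $p$-integral vectors. It has the same dimension as $Y$, and it is locally constant on the $p$-adic Grassmannian.

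Let $p$ be a prime. A family of subspaces $Y=(Y_v)$ with $\dim Y_v\le k_v$ is \emph{$p$-good} if there are subspaces $Z_v\subset A_v/pA_v$ of dimension at most $k_v$ which map into $Y_v[p]$ and fill over $\F_p$. This is a decidable property of $Y[p]$. If $p\nmid\tau$, it just says that $Y[p]$ fills.

A \emph{solution} is a family of rational subspaces with $\dim Y_v\le k_v$ which fills over $\Q$ and is $p$-good for every prime $p$.

\begin{lem}\label{sub}
There is a filling marking with $|X_v|=k_v$ if and only if there is a solution.
\end{lem}

\begin{proof}
The rational spans of a filling marking form a solution, by Lemma \ref{local}.

Conversely, let $Y$ be a solution, and fix subspaces $Z_v$ for each $p\mid\tau$. Fix $v$, and let $B$ be the preimage of $Y_v$ in $A_v$. For $p\mid\tau$, choose $k_v$ elements of $B$ whose images span $Z_v$. After adding elements of $pB$ to them, they generate a subgroup $C_p$ of finite index in $B$. Let $C\subset B$ be the subgroup whose localization at $p$ is that of $C_p$ for $p\mid\tau$, and that of $B$ for all other primes. Then $\dim C/pC\le k_v$ for all $p$, so $C$ has a generating list $X_v$ of length $k_v$. It spans $Y_v$ over $\Q$. Modulo $p$ it spans $Z_v$ if $p\mid\tau$, and $Y_v[p]$ otherwise. So $X$ fills by Lemma \ref{local}.
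\end{proof}

For each edge group of dimension 1, choose a generator modulo torsion. Let $u_e\in L_{o(e)}$ and $u_{\bar e}\in L_{o(\bar e)}$ be its images. Over $\Q$, or over $\F_p$ with $p\nmid\tau$, the condition imposed by $e$ on a closed family $K$ is
$$u_e\in K_{o(e)}\iff u_{\bar e}\in K_{o(\bar e)}.$$
Edges of dimension 0 impose no condition over these fields.

\subsection{Edge groups of dimension at most one}

\begin{thm}\label{cyc}
The rank of $G$ is computable when all edge groups have dimension at most $1$.
\end{thm}

The point is that filling families are parametrized by finitely many affine spaces. Let $\F$ be $\Q$, or $\F_p$ with $p\nmid\tau$. We view a family of subspaces as a subspace of $V=\bigoplus A_v\otimes\F$.

Let $\sigma=(e_1,\dots,e_s)$ be a sequence of oriented edges of dimension 1, with $0\le s\le\dim V$. Let $E_\sigma(\F)$ be the affine space of tuples $\xi=(\xi_1,\dots,\xi_s)$ of linear forms on $V$ such that $\xi_i$ vanishes on all summands except the one at $o(\bar e_i)$, and
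$$\xi_i(u_{\bar e_i})=1,\qquad \xi_i(u_{\bar e_j})=0\ \text{ for } j<i,\qquad \xi_i(u_{e_j})=0\ \text{ for } j\le i.$$
These equations have integer coefficients, and they force the $\xi_i$ to be independent. So $Y(\xi)=\bigcap\ker\xi_i$ is a family of subspaces whose dimensions only depend on $\sigma$.

\begin{lem}\label{param}
A family fills over $\F$ if and only if it equals $Y(\xi)$ for some $\sigma$ and some $\xi\in E_\sigma(\F)$.
\end{lem}

\begin{proof}
Given $\xi$, put $Y^i=\bigcap_{j>i}\ker\xi_j$. Then $Y^0=Y(\xi)$ and $Y^s=V$. Moreover $u_{e_i}\in Y^{i-1}$ and $Y^i=Y^{i-1}\oplus\F u_{\bar e_i}$. So a closed family containing $Y^0$ contains every $Y^i$.

Conversely, suppose that $Y^0$ fills. If $Y^{i-1}\supset Y^0$ is not $V$, it is not closed. So there is an edge $e_i$ with $u_{e_i}\in Y^{i-1}$ and $u_{\bar e_i}\notin Y^{i-1}$. Put $Y^i=Y^{i-1}\oplus\F u_{\bar e_i}$. Choose a form $\xi_i$, supported at $o(\bar e_i)$, which is $0$ on $Y^{i-1}$ and $1$ on $u_{\bar e_i}$. When $V$ is reached, we have $\xi\in E_\sigma(\F)$ and $Y^0\subset Y(\xi)$. Both spaces have codimension $s$.
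\end{proof}

\begin{proof}[Proof of Theorem \ref{cyc}]
Consider in turn the finitely many $\sigma$ for which $E_\sigma(\Q)\ne\emptyset$ and $\dim Y(\xi)_v\le k_v$ for all $v$. By Lemmas \ref{sub} and \ref{param}, we have to decide whether $Y(\xi)$ is a solution for some $\xi\in E_\sigma(\Q)$.

Parametrize $E_\sigma$ as $\xi^0+\sum t_j\eta_j$, with $\xi^0$ rational and the $\eta_j$ integral. Let $N$ be a multiple of $\tau$ and of the denominators of $\xi^0$. A necessary condition is that, for each $p\mid N$, the family $Y(\xi)$ be $p$-good for some $\xi\in E_\sigma(\Q_p)$. This is decidable by (AK). Indeed, there are finitely many possible reductions, and a given one occurs if and only if its basis lifts to $p$-integral vectors killed by some $\xi$.

The condition is also sufficient. Being $p$-good is an open condition on $\xi$. So we can choose $t_j\in\Z[1/N]$ such that $Y(\xi)$ is $p$-good for all $p\mid N$. For $p\nmid N$, the tuple $\xi$ reduces to some $\bar\xi\in E_\sigma(\F_p)$, and $Y(\xi)[p]=Y(\bar\xi)$ by comparing dimensions. This fills by Lemma \ref{param}, and so does $Y(\xi)$ over $\Q$.
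\end{proof}

\subsection{Vertex groups of dimension at most two}

\begin{thm}\label{two}
The rank of $G$ is computable when all vertex groups have dimension at most $2$.
\end{thm}

We use approximation in the following form.

\begin{lem}\label{approx}
Let $\ell\subset\Q^2$ be a line and $S$ a finite set of primes. For $p\in S$, let $\Omega_p$ be a non-empty open set of lines in $\Q_p^2$. Infinitely many rational lines lie in all $\Omega_p$ and differ from $\ell$ modulo every prime outside $S$.
\end{lem}

\begin{proof}
After a change of basis in $GL_2(\Z)$, the line $\ell$ is spanned by $(1,0)$. Use the lines spanned by $(t,1)$, where the denominator of $t$ only involves primes of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
A \emph{piece} is a component of the subgraph formed by all vertices and the edges of dimension 2. In a piece $\alpha$, a maximal subtree identifies all $V_v$ with one space $V_\alpha$, and the other edges give its monodromy. ``Invariant'' will mean invariant under the monodromy. Each oriented edge $e$ of dimension 1 gives a line $\ell_e=\Q u_e$ in the piece containing $o(e)$.

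A piece of dimension 2 is \emph{scalar} if its monodromy consists of homotheties. Otherwise it has at most two invariant lines over $\overline\Q$. We call these lines, together with all the $\ell_e$, \emph{special}.

Choose a multiple $N\ge2$ of $\tau$ such that the following hold for every prime $p\nmid N$. (Irrational lines are reduced at a fixed place above $p$.)
\begin{itemize}
\item The maps $\lambda_e$ of edges of dimension 2 are invertible modulo $p$, and no $u_e$ vanishes modulo $p$.
\item Distinct special lines remain distinct modulo $p$, and there are fewer than $p$ of them.
\item In a non-scalar piece of dimension 2, every invariant line modulo $p$ is the reduction of an invariant line.
\end{itemize}
Such an $N$ is computable. For the last condition, invariant lines are the common zeros of the binary forms $\det(x,gx)$ for the monodromy matrices $g$. Euclid's algorithm shows that the gcd of these forms commutes with reduction outside an explicit finite set of primes.

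\smallskip
$\bullet$ \emph{States.} Work over $\Q$, or over $\F_p$ with $p\nmid N$. A family of subspaces generates an invariant subspace in each piece. Its \emph{state} is one of the following: zero, full, a particular special line, or \emph{generic}. Generic means a line which is not special; this only occurs in scalar pieces.

The closure of the family is obtained by repeating one step: if the family contains $\ell_e$, add $\ell_{\bar e}$ and pass to the invariant subspace generated. By the choice of $N$, this step is determined by the states, independently of the field. So it makes sense to say that a list of states fills, and this is decidable.

Fix dimensions $d_v\le k_v$, and a filling list of states $(s_\alpha)$ which is realized by a rational family with $\dim Y_v=d_v$. There are finitely many choices, and they can be listed. We shall give a decidable condition which holds if there is a solution with these dimensions and states, and which implies that there is a solution. By Lemma \ref{sub}, this proves the theorem.

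The \emph{unknowns} are the lines $Y_v$ with $d_v=1$ and $\dim V_v=2$; every other $Y_v$ is $0$ or $V_v$. Pieces containing unknowns are of four types.
\begin{itemize}
\item[(a)] $s_\alpha$ is a special line. All unknowns of $\alpha$ equal this line.
\item[(b)] $s_\alpha$ is generic. All unknowns of $\alpha$ equal one line $y_\alpha$.
\item[(c)] $s_\alpha$ is full, $\sum_{v\in\alpha}d_v=1$, and there are exactly two invariant lines over $\overline\Q$.
\item[(d)] $s_\alpha$ is full, and $\alpha$ is not of type (c).
\end{itemize}

Run the closure process on $(s_\alpha)$. A piece $\alpha$ of type (b) contains no $\ell_e$ until a first one is added to it; call this line $\ell_\alpha$. The list still fills if each generic state $s_\alpha$ is replaced by any line other than $\ell_\alpha$.

Let $\alpha$ be of type (c). An invariant line $\ell$ of $\alpha$ is \emph{permitted} if the list fills after replacing $s_\alpha$ by $\ell$ and the states of type (b) by suitable lines, special or generic. If the two invariant lines are irrational, neither is an $\ell_e$, so both or neither are permitted. We call $\alpha$ \emph{rigid} if neither of its invariant lines is permitted.

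\smallskip
$\bullet$ \emph{The condition.} It asks that, for the primes $p\mid N$, one can give $p$-adic values to the unknowns, subject to the equalities in (a) and (b), so that:
\begin{itemize}
\item[(i)] the resulting family is $p$-good for each $p\mid N$;
\item[(ii)] for each rigid piece, with unknown $Y_v$, some $x\in L_v$ spans the chosen $Y_v[p]$ for all $p\mid N$, and generates $L_v\otimes\Z[1/N]$ under the monodromy.
\end{itemize}
Both requirements only depend on the reductions. The possible reductions can be listed by (AK), and (ii) can be tested by Proposition \ref{mod}. So the condition is decidable.

Suppose that $Y$ is a solution with the given dimensions and states. Then (i) holds. In a rigid piece, let $x$ generate $Y_v\cap L_v$. If $Y_v[p]$ were invariant for some $p\nmid N$, it would be the reduction of a permitted line, because $Y[p]$ fills. So $x$ generates modulo every $p\nmid N$, and (ii) holds.

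\smallskip
$\bullet$ \emph{Construction of a solution.} Suppose that the condition holds. All rational lines below are chosen to have the prescribed reductions at the primes dividing $N$. There is no choice in type (a). In a rigid piece we take $Y_v=\Q x$.

In a piece of type (d), either some $d_v$ is 2, or there are at least two unknowns, or there is one unknown and at most one invariant line, which is then rational. Lemma \ref{approx} lets us make one unknown differ from another unknown, or from the invariant line, modulo all $p\nmid N$. Thus rigid pieces and pieces of type (d) are full over $\Q$ and modulo all $p\nmid N$.

Next we treat the non-rigid pieces of type (c), one after another. Let $S$ be the finite set of primes $p\nmid N$ modulo which some piece of type (c) already treated is not full. In the current piece at most one invariant line is not permitted, and such a line is rational. By Lemma \ref{approx}, we can choose the unknown to be non-invariant over $\Q$ and modulo the primes of $S$, and to avoid the non-permitted line modulo all other $p\nmid N$. It is invariant modulo only finitely many primes, so $S$ remains finite.

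At the end, for each $p\in S$ exactly one piece of type (c) is not full modulo $p$, and its state is a permitted line. For $p\notin S$ with $p\nmid N$, all pieces of type (c) are full.

Finally, we choose the lines $y_\alpha$ of type (b) by Lemma \ref{approx}. Modulo $p\in S$, we give them the states provided by the definition of a permitted line. Modulo all other $p\nmid N$, we make $y_\alpha$ differ from $\ell_\alpha$. The family obtained fills over $\Q$ and modulo every $p\nmid N$. By (i), it is a solution.
\end{proof}

\section{The remaining dimensions}

Theorem \ref{main3} follows from Theorem \ref{main2} and the next result.

\begin{thm}\label{sharp}
Fix $2\le m<n$. No algorithm computes the rank for finite graphs of groups with all vertex groups $\Z^n$ and all edge groups $\Z^m$.
\end{thm}

By Matiyasevich's theorem \cite{Ma}, one cannot decide whether a non-constant polynomial $F\in\Z[x_1,\dots,x_k]$ has an integer zero. We first encode this problem in dimension at most 3, and then adjust the dimensions. An integer $x$ is represented by the vector $(1,x)$. Sums and products are computed by collinearity in a projective plane, as in von Staudt's classical constructions.

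\subsection{A graph of groups of dimension three}

Let $d=\deg F$. Then $2^dF$ is an integer polynomial in the $2x_i+1$. So there is a sequence of polynomials $w_1,\dots,w_r$ with $w_i=x_i$ for $i\le k$ and $w_r=2^dF$, in which each $w_j$ with $j>k$ comes from earlier terms by one of three steps:
$$w_j=aw_i+b\quad(a,b\in\Z,\ a\ne0),\qquad w_j=w_i+w_{i'},\qquad w_j=w_iw_{i'}.$$
We may arrange that the factors in each product are monomials in the $2x_i+1$. They then never vanish at integer points.

We use three kinds of \emph{gates}. A gate is a vertex with group $\Z^3$, equipped with three injections $\iota_1,\iota_2,\iota_3:\Z^2\to\Z^3$:
$$\begin{array}{l|ccc}
&\iota_1(s,x)&\iota_2(s,x)&\iota_3(s,x)\\ \hline
\text{sum}&(s,0,x)&(0,s,x)&(s,s,x)\\
\text{product}&(s,x,0)&(0,-s,x)&(s,0,x)\\
\text{input}&(s,x,3x)&(s,2x,3x+s)&(0,x,s)
\end{array}$$
They satisfy, respectively,
\begin{equation}\label{gates}
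\begin{aligned}
\iota_3(1,x+y)&=\iota_1(1,x)+\iota_2(1,y),\\
\iota_3(1,xy)&=\iota_1(1,x)+x\,\iota_2(1,y),\\
\iota_3(1,x)&=\iota_2(1,x)-\iota_1(1,x).
\end{aligned}
\end{equation}
Let $\Pi_j=\iota_j(\Q^2)$. In coordinates $(a,b,c)$, these planes are $b=0$, $a=0$, $a=b$ for a sum. They are $c=0$, $a=0$, $b=0$ for a product, and $c=3b$, $2c=3b+2a$, $a=0$ for an input. These equations give the following property.
\begin{itemize}
\item[$(*)$] If $x$ is an integer, non-zero in the case of a product, then $\iota_j(1,x)\notin\Pi_{j'}$ for $j'\ne j$.
\end{itemize}

The graph of groups $\Gamma_F$ has a vertex $w_j$ with group $\Z^2$ for each $j$, and the following further vertices and edges.
\begin{itemize}
\item For each $i\le k$ there is an input gate. It carries a loop with group $\Z^2$, attached by $\iota_1$ and $\iota_2$. It is joined to $w_i$ by an edge with group $\Z^2$, attached by $\iota_3$ and the identity.
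\item For a step $w_j=aw_i+b$ there is an edge with group $\Z^2$. It is attached to $w_i$ by the identity, and to $w_j$ by $(s,x)\mapsto(s,ax+bs)$.
\item For a sum or a product there is a gate of that kind. It is joined to $w_i,w_{i'},w_j$ by three edges with group $\Z^2$. They are attached to the gate by $\iota_1,\iota_2,\iota_3$ respectively, and by the identity at the other end.
\item For each $j$ there is a \emph{test edge} with group $\Z$. Its generator maps to $(1,0)$ at $w_r$ and to $(0,1)$ at $w_j$.
\end{itemize}

\begin{lem}\label{code}
One has $\mu(\Gamma_F)\le k$ if and only if $F$ has an integer zero.
\end{lem}

\begin{proof}
Suppose that $F(x)=0$. Mark $\iota_1(1,x_i)$ at the $i$-th input gate. By \eqref{gates}, the closure contains $(1,w_j(x))$ at each vertex $w_j$. In particular it contains $(1,0)$ at $w_r$. The test edges then give $(0,1)$, hence the whole group, at every $w_j$. The group of a sum or product gate is generated by the images of $\iota_1$ and $\iota_2$. That of an input gate is generated by the image of $\iota_3$ and the marked element. So the marking fills.

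Conversely, suppose that $X$ fills and $|X|\le k$. At an input gate, the first coordinate spans a $p$-plateau supported at that vertex, for every $p$. So $X$ consists of exactly one element $z_i$ at each input gate, with first coordinate $\pm1$. We may assume that it is $1$.

Call the $i$-th input \emph{live} if $z_i\in\Pi_1\cup\Pi_2$. The equations of these planes then show that $z_i$ is $\iota_1(1,x_i)$ or $\iota_2(1,x_i)$ for an integer $x_i$. Call $w_j$ live if all inputs used in computing it are live. It then has an integer value $w_j(x)$.

We define a proper family $K$ of rational subspaces containing $X$. At $w_j$ it is $\Q(1,w_j(x))$ if $w_j$ is live, and $0$ otherwise. At a sum or product gate, it is spanned by the images of the subspaces at the three adjacent vertices. At a live input it is spanned by $\iota_1(1,x_i)$ and $\iota_2(1,x_i)$. At any other input it is $\Q z_i$.

This family satisfies the closure condition along all edges of dimension 2. This is clear for the steps $aw_i+b$. At a live input, or at a gate whose result $w_j$ is live, $K$ is a plane by \eqref{gates}. By $(*)$ it is none of the $\Pi_j$, so it meets each of them in the required line. At any other sum or product gate, at most one of the three edges brings a line, and by $(*)$ this line lies in neither of the other two planes. At an input which is not live, $z_i$ lies in none of the three planes.

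Since $X$ fills over $\Q$, the closure condition must fail along a test edge. No $K_{w_j}$ contains $(0,1)$, so $K_{w_r}$ contains $(1,0)$. Thus $w_r$ is live and has value $0$. Giving arbitrary integer values to the inputs which are not live, we get a zero of $F$.
\end{proof}

\subsection{Adjusting the dimensions}

\begin{lem}\label{pad}
For $2\le m<n$, one can construct a graph of groups $\Gamma'$ with vertex groups $\Z^n$ and edge groups $\Z^m$ such that $\mu(\Gamma')=\mu(\Gamma_F)$.
\end{lem}

\begin{proof}
Choose free abelian groups $B_v$ and $B_e=B_{\bar e}$ with $A_v\oplus B_v\cong\Z^n$ and $A_e\oplus B_e\cong\Z^m$. In $\Gamma_F$ we have $\dim A_{o(e)}-\dim A_e\le1\le n-m$, so there are injections $\kappa_e:B_e\to B_{o(e)}$. Take $A_v\oplus B_v$ and $A_e\oplus B_e$ as new groups, with maps $\lambda_e\oplus\kappa_e$.

For each oriented edge $e$, and each $\theta$ in a basis of $\Hom(A_e,B_{o(e)})$, add a parallel copy of $e$. Attach it at $o(e)$ by
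$$(a,b)\mapsto(\lambda_ea,\ \kappa_eb+\theta a),$$
and at the other end by $\lambda_{\bar e}\oplus\kappa_{\bar e}$. This defines $\Gamma'$.

If $(H_v)$ is closed in $\Gamma_F$, then $(H_v\oplus B_v)$ is closed in $\Gamma'$. So a filling marking of $\Gamma'$ projects to a filling marking of $\Gamma_F$.

Conversely, let $X$ fill $\Gamma_F$, and let $H'$ be its closure in $\Gamma'$. The family $(H'_v\cap A_v)$ is closed in $\Gamma_F$, so $A_v\subset H'_v$ for all $v$. The added edges then show that $H'_{o(e)}$ contains every $\theta(A_e)$. These images generate $B_{o(e)}$, since $A_e\ne0$. So $X$ fills $\Gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Theorem \ref{formula} and Lemmas \ref{code} and \ref{pad}, the fundamental group of $\Gamma'$ has rank at most $\beta(\Gamma')+k$ if and only if $F$ has an integer zero.
\end{proof}

\end{document}
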